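\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\renewcommand{\d}{\mathsf{d}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\eps}{\epsilon}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\kmed}{\textsc{$k$-Median}\xspace}
\newcommand{\kmeans}{\textsc{$k$-Means}\xspace}
\newcommand{\kmedwo}{\textsc{$k$-MedianOut}\xspace}

\title{The Price of Outliers:\\ An Optimal Reduction to Outlier-Free Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \kmed with outliers, one discards $m$ points and serves the others with $k$ centers. Agrawal, Inamdar, Saurabh and Xue showed that a $\beta$-approximation for \kmed yields a $(\beta+\eps)$-approximation with outliers in the same metric space, with a running time overhead of $((k+m)/\eps)^{O(m)}$. The best overhead known so far is $(k/m+1/\eps)^{O(m)}$. We show that, up to polynomial factors, the optimal overhead of a black-box reduction is
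\[\left(\Theta\left(\frac{1}{\eps\log(1/\eps)}\right)\right)^{m}.\]
The upper bound is deterministic and holds for all $k$. The lower bound is unconditional and holds for adaptive randomized reductions. We also construct spaces in which \kmed is exactly solvable in polynomial time, whereas under SETH a $(1+\eps)$-approximation with outliers cannot be found in time $f(k,\eps)(1/\eps)^{\alpha m}n^{O(1)}$ for any $\alpha<1$. We give improved reductions for \kmeans, and for matroid and fairness constraints, as well.
\end{abstract}

\section{Introduction}

Center-based clustering summarizes a data set by a few representatives. In the \kmed problem, the input consists of clients $X$ and facilities $F$ in a metric space, and we look for a set $C\subseteq F$ of at most $k$ centers that minimizes
\[\cost(X,C):=\sum_{p\in X}\min_{c\in C}\d(p,c).\]
Squaring the distances gives \kmeans. A handful of corrupted points can dominate either objective. This motivates the problem \kmedwo \cite{CKMN}, in which we may also choose a set $Y$ of at most $m$ \emph{outliers}, and pay only $\cost(X\setminus Y,C)$.

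The achievable approximation ratio for \kmed varies from one metric space to another, so it is useful to have a single method that adds outliers to any given algorithm. Agrawal, Inamdar, Saurabh and Xue \cite{AISX} found such a method. It calls a $\beta$-approximation for \kmed on $((k+m)/\eps)^{O(m)}n^{O(1)}$ weighted subsets of $X$, and returns a $(\beta+\eps)$-approximation for \kmedwo. Jaiswal and Kumar \cite{JK} removed the factor $n^{O(1)}$ from the number of calls, and Zhang et al.\ \cite{ZPL} lowered that number to $(k/m+1/\eps)^{O(m)}$. In all these bounds, $k$ appears in the base of the exponential. It is also natural to ask whether the exponential is needed. Indeed, \cite{AISX} ask whether the outlier-free ratio can be matched in time that is fixed-parameter tractable (FPT) in $k$ and $\eps$ only.

\paragraph{Our Results.} We determine the optimal overhead. Throughout the paper, $0<\eps\le 1/2$ and
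\[\Lambda:=\frac{1}{\eps\ln(1/\eps)}.\]
\begin{itemize}
\item There is a deterministic reduction from \kmedwo to \kmed with overhead $O(\Lambda)^m n^{O(1)}$ (Theorem~\ref{thm:main}). This is our main result. For fixed $\eps$, the overhead is single-exponential in $m$ alone.
\item For every $\beta\ge1$, every black-box reduction needs $\Omega(\Lambda)^m$ calls (Theorem~\ref{thm:bb}). Thus the base of our exponential is optimal up to a constant factor.
\item Inspecting the facilities or the given algorithm helps very little. There is a class of spaces where \kmed is in P, but where SETH excludes a $(1+\eps)$-approximation for \kmedwo in time $f(k,\eps)(1/\eps)^{\alpha m}n^{O(1)}$, for every $\alpha<1$ (Theorem~\ref{thm:seth}).
\item Even if the reduction may delete facilities (without raising $k$), randomized ETH excludes an overhead of $f(k,\eps)2^{o(m)}n^{O(1)}$ (Theorem~\ref{thm:eth}).
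\item For \kmeans, we obtain overhead $O(1/\eps^2)^m n^{O(1)}$. We also obtain overhead $\binom{k+m}{m}O(\Lambda)^m n^{O(1)}\le 2^kO(\Lambda)^m n^{O(1)}$ for \kmeans, \textsc{Matroid Median}, \textsc{Colorful $k$-Median} and their combinations (Section~\ref{sec:ext}).
\end{itemize}
The lower bounds answer the question of \cite{AISX} negatively for reductions that, like theirs, work in every space. They do not restrict algorithms designed for one particular class, such as Euclidean spaces or the class of all metrics.

\paragraph{Our Techniques.} As in \cite{BGJK,AISX,JK}, we begin with an approximate solution $A$ that has $k+m$ centers and partitions $X$ into \emph{cells}. As in \cite{JK}, we guess the outliers that are far from $A$, and replace the other outliers by proxies. The dependence on $k$ arises when one guesses the cells of the proxies. We avoid it by showing that, with one exception, these cells can be taken from an explicit set of $O(m/\eps)$ cells. If a solution discards a cell outside this set, we move one of its centers there and discard a cell of no larger size instead. The movable centers are found by a counting argument borrowed from the analysis of local search \cite{AGK,GT}.

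The factor $\ln(1/\eps)$ comes from balancing the two kinds of outliers. If only $\theta m$ outliers are replaced, then each can afford a larger error, and the others are found among $O(m+\theta m/\eps)$ candidates. We arrange that each costly guess fixes at least two proxies. The number of guesses is then roughly $(\theta/\eps)^{(1-\theta/2)m}$, which peaks at $\theta=\Theta(1/\ln(1/\eps))$.

The same trade-off drives the first two lower bounds. We hide a good facility among \emph{decoys}. A decoy is a valid answer to a call unless the call puts almost all true outliers among its $2m$ lightest clients. Deleting facilities defeats decoys, so the third lower bound uses a different construction, based on random codes.

\paragraph{Related Work.} Chen \cite{Chen} obtained the first polynomial-time constant approximation for \kmedwo, and iterative rounding gives the ratio $6.994+\eps$ \cite{KLS,GMZ}. A recent preprint \cite{Jiang} gives $9+\eps$ for \kmeans with outliers. Without outliers, the ratio $1+2/e+\eps$ for \kmed is achievable in FPT time \cite{CGKLL}, and according to the preprint \cite{OAI} also in polynomial time.

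Goyal, Jaiswal and Kumar \cite{GJK} give a $(3+\eps)$-approximation for \kmedwo in time $((k+m)/\eps)^{O(k)}n^{O(1)}$. Zhang, Huang and Feng \cite{ZHF} give an approximation scheme for Euclidean \kmeans with outliers that also keeps $m$ out of the exponent. These are direct algorithms. A reduction to the outlier-free problem was given for Euclidean \kmeans in \cite{BGJK}, and for capacitated and other constrained problems in \cite{JK,DGI}. We do not treat capacities. We are not aware of an earlier lower bound on the overhead of such reductions.

\section{Preliminaries}

\paragraph{Basic notions.} A \emph{space} is a finite metric space $(\Gamma,\d)$ with a set $F\subseteq\Gamma$ of facilities and a set of \emph{sites} at which clients may be placed. We write $\d(p,C)=\min_{c\in C}\d(p,c)$ and $[t]=\{1,\dots,t\}$. For a weight function $w$, we let $w(S)=\sum_{p\in S}w(p)$.

\paragraph{$k$-median with and without outliers.} An instance $(X,F,k)$ of \kmed in a space is given by a multiset $X$ of sites, whose copies count as distinct clients, and an integer $k\ge1$. Its size is $n=|X|+|F|$, and we assume $k\le n$. An instance of \kmedwo also has an integer $1\le m<|X|$. Its solutions are pairs $(Y,C)$, and its optimal value is denoted by $\opt$. In $(k,z)$-\textsc{Clustering}, distances are raised to a fixed power $z\ge1$.

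\begin{proposition}[\cite{AGK,GT}]\label{prop:ls}
For every fixed $z\ge 1$, $(k,z)$-\textsc{Clustering} has a deterministic polynomial-time constant-factor approximation. For $z=1$, the factor can be taken to be $6$.
\end{proposition}

\paragraph{Black-box reductions.} A \emph{black-box reduction} receives $k,m,\beta,\eps$ and the distances within $X$. A \emph{call} $(w,k')$ specifies multiplicities $w:X\to\mathbb Z_{\ge0}$ and a number $k'\ge 1$. An oracle answers with a $\beta$-approximate $k'$-median solution for this multiset, and reveals all distances among the clients and the facilities returned so far. The final centers must be chosen from the returned facilities. The reduction may be adaptive and randomized, and its own computation is unrestricted. The reduction of \cite{AISX} is of this kind if its initial $k+m$ centers are chosen from $X$.

\paragraph{Hypotheses.} ETH states that $3$-SAT on $N$ variables has no $O(2^{\eta N})$-time algorithm for some $\eta>0$. SETH states that for each $\alpha<1$ there is a width $\omega$ such that $\omega$-SAT has no $O(2^{\alpha N})$-time algorithm \cite{IP}. Their randomized versions also exclude bounded-error algorithms.

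\begin{proposition}[Sparsification \cite{IPZ}]\label{prop:sparse}
For all $\omega$ and $\eta>0$, there is an integer $\Delta$ such that any $\omega$-CNF on $N$ variables can be rewritten, in time $2^{\eta N}N^{O(1)}$, as a disjunction of at most $2^{\eta N}$ $\omega$-CNFs on the same variables with at most $\Delta N$ clauses each.
\end{proposition}

\section{$k$-Median with Outliers}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\beta\ge1$ be a constant. Suppose that, on some class of spaces, \kmed has a $\beta$-approximation algorithm with running time $T(n,k)$, nondecreasing in $n$. Then, on the same class, \kmedwo has a $(\beta+\eps)$-approximation algorithm with running time
\[\left(\frac{c}{\eps\ln(1/\eps)}\right)^{m}\cdot T(n,k)\cdot n^{O(1)},\]
where $c$ depends only on $\beta$. The reduction is deterministic and black-box. It makes at most $k\eps^{-3}(c\Lambda)^m$ calls, all on instances $(X',F,k)$ with $X'\subseteq X$.
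\end{theorem}

\begin{corollary}
For fixed $\eps$, a polynomial-time $\beta$-approximation for \kmed on a class of spaces gives a polynomial-time $(\beta+\eps)$-approximation with $O(\log n)$ outliers on that class, for all $k$.
\end{corollary}

We prove the theorem by constructing a short list $\cY$ of outlier sets, one of which is nearly optimal. Fix an optimal solution $(Y^*,C^*)$ for the analysis.

\subsection{Cells and Movable Centers}

Use Proposition~\ref{prop:ls} to compute an approximate $(k+m)$-median solution $A_0\subseteq X$, with $X$ serving as both clients and facilities. For each $a\in A_0$, call the given algorithm on $(\{a\},F,k)$, and keep the returned facility nearest to $a$. Let $A\subseteq F$ be the set of kept facilities, so $|A|\le k+m$.

\begin{observation}\label{obs:A}
$\cost(X\setminus Y^*,A)\le\gamma\,\opt$, where $\gamma=13\beta+12$.
\end{observation}
\begin{proof}
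Move each center of $C^*$ to its nearest client, which at most doubles any connection distance, and add $Y^*$ as centers. This shows that $\cost(X,A_0)\le12\,\opt$. If $a\in A_0$ is nearest to a client $p$, then
\[\d(p,A)\le\d(p,a)+\beta\,\d(a,F)\le(1+\beta)\,\d(p,A_0)+\beta\,\d(p,C^*).\]
Now sum over $p\in X\setminus Y^*$.
\end{proof}

Assign each client $p$ to a nearest center $a(p)\in A$, and let $r(p)=\d(p,a(p))$. The clients assigned to $a$ form the \emph{cell} $X_a$. We remove centers with empty cells from $A$. For $D\subseteq A$, write $X(D)=\bigcup_{a\in D}X_a$.

The next lemma shows that any solution has many centers that are cheap to close, provided that for each of them we may discard one cell from a prescribed pool $P$.

\begin{lemma}\label{lem:exchange}
Let $Z\subseteq X$, let $C=\{c_1,\dots,c_k\}\subseteq F$ with repetitions allowed, and let $P\subseteq A$ have size $t\ge4m$. There are a set $J\subseteq[k]$ with $|J|\ge t/8$ and sets $D_i\subseteq P$ with $|D_i|\le1$, for $i\in J$, such that the following holds. For every $I\subseteq J$, with $D_I=\bigcup_{i\in I}D_i$,
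\[\cost\big(Z\setminus X(D_I),\{c_i:i\notin I\}\big)\le\cost(Z,C)+\frac{16|I|}{t}\,\cost(Z,A).\]
\end{lemma}
\begin{proof}
For a point $x$, let $\sigma(x)$ be the least index of a center of $C$ nearest to $x$. Put $D_i=\{a\in A:\sigma(a)=i\}$. Call $i$ \emph{spare} if $D_i\subseteq P$ and $|D_i|\le1$. If $i$ is not spare, then $D_i$ contains an element of $A\setminus P$ or two elements of $P$. Hence the number of spare indices is at least
\[k-(k+m-t)-t/2=t/2-m\ge t/4.\]
The \emph{load} of $i$ is the sum of $r(p)$ over $p\in Z$ with $\sigma(p)=i$. The loads add up to $\cost(Z,A)$, so at most $t/8$ of them exceed $8\cost(Z,A)/t$. Let $J$ consist of the spare indices whose load does not exceed this value.

Fix $I\subseteq J$, and let $p\in Z\setminus X(D_I)$ have $\sigma(p)\in I$. Since $a(p)\notin D_I$, we have $\sigma(a(p))\notin I$. We reconnect $p$ to $c_{\sigma(a(p))}$, at a distance of at most
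\[r(p)+\d(a(p),C)\le\d(p,C)+2r(p).\]
The total increase is at most twice the load of $I$.
\end{proof}

\subsection{Choosing the Cut-off}

Let $L=\lceil5\beta\gamma/\eps\rceil$. The two lemmas of this subsection hold for every integer $L\ge3$. A pair of integers $(t,j)$ is \emph{admissible} if
\[0\le j\le m\qquad\text{and}\qquad 8m+8Lj\le t\le8m+8L(j+3).\]
There are $O(mL)$ admissible pairs. We will guess all but $j$ of the outliers from a set of $O(t)$ candidates.

\begin{lemma}\label{lem:cutoff}
Let $H_0\subseteq H_1\subseteq\cdots$ be subsets of $X$ with $|H_t\setminus H_{t-1}|\le3$ for all $t\ge 1$. For every $Y\subseteq X$ with $|Y|\le m$, there is a $t$ such that $(t,|Y\setminus H_t|)$ is admissible.
\end{lemma}
\begin{proof}
Let $u(t)=|Y\setminus H_t|$, and take the least $t$ with $t\ge8m+8Lu(t)$. Then $t\ge1$, and $t-1<8m+8Lu(t-1)\le8m+8L(u(t)+3)$.
\end{proof}

\begin{lemma}\label{lem:count}
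Let $(t,j)$ be admissible.
\begin{enumerate}
\item[(a)] A set of at most $3t$ elements has at most $e^{3m}(t/m)^s$ subsets of size at most $s$.
\item[(b)] $(t/m)^{m-j/2}\le L\cdot(24L/\ln L)^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), put $x=m/t\le1$. The number of subsets is at most $x^{-s}(1+x)^{3t}\le x^{-s}e^{3m}$.

For (b), put $\theta=(j+3)/m$, so that $1\le t/m\le8(1+L\theta)$. If $L\theta\le\sqrt L$, then $t/m\le16\sqrt L\le16L/\ln L$, and we are done. Otherwise, $16L\theta$ exceeds both $t/m$ and $\sqrt L$, and
\[(t/m)^{m-j/2}\le(16L\theta)^mL^{-j/4}=L^{3/4}\big(16L\cdot\theta L^{-\theta/4}\big)^m.\]
The claim follows because $\theta L^{-\theta/4}\le4/(e\ln L)$ for all $\theta\ge0$.
\end{proof}

\subsection{The List of Outlier Sets}

Fix an order of the clients by nonincreasing $r(p)$. Let $S$ be the set of clients that are alone in their cell. Let $T_t$ and $S_t$ consist of the first $t$ clients of $X$ and of $S$, respectively, or of all of them if there are fewer. Define
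\[H_t=T_t\cup S_t\cup\big\{p\notin S: X_{a(p)}\setminus T_t=\{p\}\big\}.\]
Increasing $t$ by one adds at most one client to each of the three parts, and a client leaves the third part only by entering the first. So Lemma~\ref{lem:cutoff} applies. Since $H_0=\emptyset$, we also have $|H_t|\le3t$.

For each admissible pair $(t,j)$, we define a family of \emph{completions}, which are sets of at most $j$ clients. If $j=0$, the only completion is $\emptyset$. If $j\ge1$, there are two cases.

\medskip\noindent\textbf{Case I: $|S|\ge t$.}
Split $S_t$ into $\lfloor t/(8j)\rfloor$ blocks of size at most $16j$. A completion is a set of at most $j$ clients from a single block. There are at most $t\,2^{16m}$ completions.

\medskip\noindent\textbf{Case II: $|S|<t$.}
Call each nonempty set $G_a=X_a\setminus H_t$ a \emph{group}. Since $S\subseteq H_t$, the definition of $H_t$ implies that every group has at least two clients. It also implies that if $G_a$ is a group, then either $X_a$ meets $T_t$, or $G_a=X_a$. In the latter case, we call $a$ \emph{intact}.

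Let $P$ consist of the $t$ intact centers with the smallest cells, or of all intact centers if there are fewer. Let $Q=P\cup\{a:X_a\cap T_t\ne\emptyset\}$, so $|Q|\le2t$. A completion is a set of at most $j$ clients that is a union of groups $G_a$ with $a\in Q$ and a possibly empty prefix of one arbitrary group. At most $j/2$ whole groups can occur. By Lemma~\ref{lem:count}(a), there are at most $e^{3m}(t/m)^{j/2}(k+m)(m+1)$ completions.

\medskip
The list $\cY$ consists of all sets $Y_1\cup N$ such that, for some admissible $(t,j)$, we have $Y_1\subseteq H_t$, $|Y_1|\le m-j$, and $N$ is a completion. Every member has size at most $m$. By Lemma~\ref{lem:count}(a) and $t=O(mL)$, one admissible pair contributes at most $kL\,2^{O(m)}(t/m)^{m-j/2}$ sets. Lemma~\ref{lem:count}(b) now gives
\begin{equation}\label{eq:size}
|\cY|\le kL^3\cdot O(L/\ln L)^m.
\end{equation}
The list can be generated within this bound times a polynomial in $|X|$.

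\begin{lemma}\label{lem:good}
There are $Y\in\cY$ and $C\subseteq F$ with $|C|\le k$ and $\cost(X\setminus Y,C)\le(1+5\gamma/L)\,\opt$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:cutoff} to $Y^*$ to obtain $t$. Put $Y_1=Y^*\cap H_t$, $Y_0=Y^*\setminus H_t$ and $j=|Y_0|$. If $j=0$, then $Y^*\in\cY$, so assume $j\ge1$. Write $C^*=\{c_1,\dots,c_k\}$. Since $T_t\neq X$, the set $T_t$ contains at least $t-m\ge t/2$ clients outside $Y^*$. Observation~\ref{obs:A} therefore gives
\begin{equation}\label{eq:rho}
r(p)\le\rho:=2\gamma\,\opt/t\qquad\text{for all }p\notin H_t.
\end{equation}

\noindent\emph{Case I.} Apply Lemma~\ref{lem:exchange} to $Z=X\setminus Y^*$, the centers $C^*$, and the pool $\{a(p):p\in S_t\}$. For each $i\in J$, the set $X(D_i)$ is empty or a single client of $S_t$. Assign $i$ to a block containing this set. As $|J|\ge t/8$, some block receives at least $j$ indices. Let $I$ consist of $j$ of them. Then $N=X(D_I)$ is a completion.

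Let $Y=Y_1\cup N$ and $C=\{c_i:i\notin I\}\cup\{a(p):p\in Y_0\}$. Then $|C|\le k$ and $X\setminus Y\subseteq(Z\setminus N)\cup Y_0$. Hence
\[\cost(X\setminus Y,C)\le\opt+\frac{16j}{t}\gamma\,\opt+j\rho=\Big(1+\frac{18\gamma j}{t}\Big)\opt.\]

\noindent\emph{Case II.} We first move the outliers of $Y_0$ into whole groups. List the groups by nonincreasing $\d(a,C^*)$, each in its fixed order, and let $Y_0'$ be the first $j$ clients of this list. Thus $Y_0'$ consists of whole groups and one prefix. Among all $j$-subsets of $X\setminus H_t$, it maximizes the sum of $\d(a(p),C^*)$. By \eqref{eq:rho}, it follows that $\cost(Y_0,C^*)\le\cost(Y_0',C^*)+2j\rho$. For $Z=X\setminus(Y_1\cup Y_0')$, we obtain
\[\cost(Z,C^*)\le\opt+2j\rho,\qquad\cost(Z,A)\le\gamma\,\opt+j\rho\le2\gamma\,\opt.\]

Let $E$ be the set of centers $a\notin Q$ for which $G_a$ is a whole group of $Y_0'$. If $E=\emptyset$, then $Y_0'$ is a completion, and we take $Y=Y_1\cup Y_0'$ and $C=C^*$, at cost at most $(1+4\gamma j/t)\opt$.

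Otherwise, every $a\in E$ is intact and lies outside $P$. So $|P|=t$, and each cell of $E$ is at least as large as each cell of $P$. Apply Lemma~\ref{lem:exchange} to $Z$, $C^*$ and $P$. Since $|E|\le j\le t/8$, we can pick $I\subseteq J$ with $|I|=|E|$. Define
\[N=\big(Y_0'\setminus X(E)\big)\cup X(D_I),\qquad Y=Y_1\cup N,\qquad C=\{c_i:i\notin I\}\cup E.\]
We have $|X(D_I)|\le|X(E)|$, so $|N|\le j$, and $N$ is a completion. Also $|C|\le k$ and $X\setminus Y\subseteq(Z\setminus X(D_I))\cup X(E)$. The set $X(E)$ has at most $j$ clients, each within distance $\rho$ of $E$. Hence
\[\cost(X\setminus Y,C)\le\opt+2j\rho+\frac{32j}{t}\gamma\,\opt+j\rho=\Big(1+\frac{38\gamma j}{t}\Big)\opt.\]
In all cases, the lemma follows from $j/t\le1/(8L)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\Lambda\ge|X|$, we call the algorithm on $(X\setminus Y,F,k)$ for each of the at most $\Lambda^m$ sets $Y$ of size $m$. Otherwise, we do so for each $Y\in\cY$. We return the cheapest solution found. By Lemma~\ref{lem:good}, it costs at most $\beta(1+5\gamma/L)\opt\le(\beta+\eps)\opt$.

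Since $L/\ln L=O(\Lambda)$, inequality \eqref{eq:size} bounds the number of calls as claimed, including the at most $k+m$ calls that compute $A$. Finally, when $\Lambda<|X|$ we have $1/\eps\le\Lambda^2\le n^2$, so the factor $k\eps^{-3}$ is $n^{O(1)}$.
\end{proof}

The given algorithm may also be randomized, since only the calls that compute $A$ and one further call need to succeed.

\section{Lower Bounds}\label{sec:lb}

Our constructions start from the usual encoding of coverage by the distances $1$ and $3$ \cite{GK}. The decoys rely on the following fact.

\begin{observation}\label{obs:light}
Let $B$ consist of $2b$ lightest elements of a set $W$ with weights $w\ge0$. If $Y\subseteq W$ and $|Y\setminus B|\ge\theta b$, then $\theta\,w(B)\le2w(Y)$.
\end{observation}
\begin{proof}
Every element of $Y\setminus B$ weighs at least $w(B)/(2b)$.
\end{proof}

\subsection{Black-Box Reductions}

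\begin{theorem}\label{thm:bb}
Let $\beta\ge1$, $0<\eps\le e^{-3\beta}$ and $m\ge1$. Suppose that a black-box reduction finds a $(\beta+\eps)$-approximation with probability at least $1/2$, for every instance and every $\beta$-approximate oracle. Then it makes at least $\frac12(\Lambda/14)^m$ calls in the worst case, even for $k=1$ and $|X|\le\Lambda m$.
\end{theorem}
\begin{proof}
Let $\theta=1/\ln(1/\eps)$ and $q=\lfloor\Lambda\rfloor$. Then $\beta\theta\le1/3$, $q\ge6$ and $q\ge5\Lambda/6$. Take $qm$ clients at pairwise distance $2$, and a uniformly random set $Y$ of $m$ of them. There are two kinds of facilities.
\begin{itemize}
\item The \emph{hidden} facility is at distance $3$ from the clients of $Y$, and $1$ from the others.
\item For each set $B$ of $2m$ clients, the \emph{decoy} $g_B$ is at distance $\beta(1+\theta)$ from the clients of $B$, and $\beta$ from the others.
\end{itemize}
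Distinct facilities are at distance $\beta+1$. The distances from a facility to two clients differ by at most $2$ and sum to at least $2$. The distances from a client to two facilities differ by at most $\beta+1$ and sum to at least $\beta+1$. So this is a metric.

With $m$ outliers, the hidden facility costs $(q-1)m$, and each decoy costs $\beta(q-1+\theta)m$. As $\theta/(q-1)>\theta/\Lambda=\eps$, the reduction succeeds only if the oracle returns the hidden facility.

We now define the oracle. If $k'\ge2$, it returns two fixed decoys with disjoint sets $B$. They cost $\beta w(X)$, and every solution costs at least $w(X)$. If $k'=1$, let $B$ be the $2m$ lightest clients, with ties broken by a fixed rule. Say that the call \emph{exposes} $Y$ if $|Y\setminus B|<\theta m$. In that case the oracle answers optimally, and otherwise it returns $g_B$. This answer is valid. Indeed, $g_B$ is the cheapest decoy, and by Observation~\ref{obs:light} it costs
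\[\beta\big(w(X)+\theta w(B)\big)\le\beta\big(w(X)+2w(Y)\big),\]
which is $\beta$ times the cost of the hidden facility.

Put $s=\lceil(1-\theta)m\rceil$. Since $q^\theta\le(1/\eps)^\theta=e$, a fixed call exposes $Y$ with probability at most
\[\binom ms\Big(\frac2q\Big)^{s}\le2^m\Big(\frac2q\Big)^{(1-\theta)m}\le\Big(\frac{4e}{q}\Big)^m\le\Big(\frac{14}{\Lambda}\Big)^m.\]
Suppose the reduction makes at most $M$ calls, and fix its random bits. Consider its first $M$ calls when all of them are answered by decoys as above. These calls do not depend on $Y$. If none of them exposes $Y$, then the true execution is the same, and it fails. Hence $M(14/\Lambda)^m\ge1/2$.
\end{proof}

\subsection{Explicit Spaces}

The facility set above is large and cannot be inspected. We now turn to instances that are given in full.

\begin{theorem}\label{thm:seth}
There is a class $\mathcal S$ of spaces with the following properties.
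\begin{enumerate}
\item[(a)] On $\mathcal S$, \kmed can be solved exactly in polynomial time, for all client multisets and all $k$.
\item[(b)] Suppose that, on $\mathcal S$, \kmedwo has a $(1+\eps)$-approximation in time $f(k,\eps)(1/\eps)^{\alpha m}n^{O(1)}$, for some $\alpha\ge0$. Then $\omega$-SAT can be solved in time $O(2^{(\alpha+\eta)N})$, for all $\omega$ and $\eta>0$.
\end{enumerate}
In particular, $\alpha<1$ contradicts SETH, and $\alpha=0$ contradicts ETH.
\end{theorem}

We test the consistency of partial assignments with an error-correcting code, as in \cite{KLM}. In addition, we make the outliers spell out the assignment.

\paragraph{The spaces.} A space in $\mathcal S$ is built from integers $\ell\ge K\ge2$ and $b\ge1$, and a CNF formula on $N=Kb\ell$ variables. Put $q=2^\ell$, $\theta=1/K$ and $m=Kb$. Split the variables into sets $V_1,\dots,V_K$ of size $b\ell$, and view an assignment to $V_i$ as a word $x\in[q]^b$. Split the clauses evenly into $\Phi_1,\dots,\Phi_K$, and let $U_j$ be the set of variables of $\Phi_j$.

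Fix a binary code with $2^{b\ell}$ words, length $10b\ell$ and distance at least $b\ell$. A Hamming ball of radius $b\ell$ has at most $2^{5b\ell}$ words, so the greedy algorithm finds such a code in time $2^{O(b\ell)}$. For an assignment $x$ to $V_i$ or to $U_j$, let $E_{ij}(x)$ encode its restriction to $V_i\cap U_j$, padded with zeros.

The sites form the following disjoint sets, for $i,j\in[K]$: a copy $W_i$ of $[b]\times[q]$, a copy $T_{ij}$ of $[10b\ell]\times\{0,1\}$, and two sets $Q_j^0,Q_j^1$ of size $2m$. Each facility belongs to a \emph{row} $i$ or to a \emph{column} $j$.
\begin{itemize}
\item Row $i$ has a facility $f_{i,x}$ for every $x\in[q]^b$. Let $Y_x=\{(s,x_s):s\in[b]\}\subseteq W_i$. The facility is at distance $1$ from the sites of $W_i\setminus Y_x$, and from the sites $(s,E_{ij}(x)_s)$ of each $T_{ij}$.
\item Row $i$ has a decoy $g_{i,B}$ for every $B\subseteq W_i$ of size $2b$. It is at distance $1+\theta$ from the sites of $B$, and $1$ from those of $W_i\setminus B$ and of each $T_{ij}$.
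\item Column $j$ has a facility $f'_{j,y}$ for every assignment $y$ to $U_j$ that satisfies $\Phi_j$. It is at distance $1$ from the sites of $Q_j^0\cup Q_j^1$, and from the sites $(s,1-E_{ij}(y)_s)$ of each $T_{ij}$.
\item Column $j$ has a decoy $g'_{j,\sigma}$ for each $\sigma\in\{0,1\}$. It is at distance $1$ from the sites of $Q_j^\sigma$ and of each $T_{ij}$.
\end{itemize}
All other site--facility distances are $3$. Two sites, or two facilities, are at distance $2$. This is a metric. The points are given together with their names, and the number of sites is polynomial in $|F|\ge q^b$.

\begin{proof}[Proof of Theorem~\ref{thm:seth}(a)]
Let $w$ give the multiplicities of the sites. Let $B_i$ consist of $2b$ lightest sites of $W_i$, and let $\mathcal L_i=\{x:|Y_x\setminus B_i|<\theta b\}$. A word in $\mathcal L_i$ is determined by $Y_x\cap B_i$ and fewer than $\theta b$ further symbols. Hence $|\mathcal L_i|\le4^bq^{\theta b}\le q^{3b/K}$.

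We normalize an optimal solution. If it has at least two centers in a row or column, replace them by two decoys of that row or column, choosing disjoint sets $B$ in a row. Every site that the old centers served at distance less than $3$ is now served at distance $1$. If it has exactly one center in row $i$, and that center is not $f_{i,x}$ with $x\in\mathcal L_i$, replace it by $g_{i,B_i}$. The cost on $W_i$ does not grow, by the choice of $B_i$ and Observation~\ref{obs:light}. No other distance grows either.

So row $i$ has $|\mathcal L_i|+3$ options: no center, the decoy $g_{i,B_i}$, a fixed pair of decoys, or a word of $\mathcal L_i$. We try all combinations, of which there are at most $4^Kq^{3b}\le n^5$. Column $j$ has at most $n+2$ options: no center, one center, or its two decoys. Once the rows are fixed, the choice in column $j$ affects only the sites of $Q_j^0\cup Q_j^1\cup\bigcup_iT_{ij}$. These sets are disjoint for different $j$. Dynamic programming over the columns and the number of centers therefore finds the optimum.
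\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seth}(b)]
Suppose that $q\ge24K\ell$. Place one client at each site, allow $m$ outliers, and set $k=2K$ and $\eps=1/(2K^2q)$. Then $|X|=m(q+20K\ell+4K)\le2mq$.

If the formula is satisfiable, open the $2K$ facilities that correspond to a satisfying assignment. All clients except the $m$ clients in the sets $Y_x$ are at distance $1$. Hence $\opt=|X|-m$.

If it is unsatisfiable, we claim that every set of at most $k$ centers leaves at least $m+b$ clients at distance at least $1+\theta$. Call these clients \emph{far}. An unused row or column leaves at least $2m$ far clients, so assume that each has exactly one center. Then each $W_i$ has at least $b$ far clients, for a total of $m$. A row decoy adds $b$ more, and a column decoy adds $2m$ more. If no decoy is used, then some chosen $f_{i,x}$ and $f'_{j,y}$ disagree on $V_i\cap U_j$. Every position where $E_{ij}(x)$ and $E_{ij}(y)$ differ then gives a far client in $T_{ij}$. This proves the claim, and so
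\[\opt\ge|X|-m+\theta b>(1+\eps)(|X|-m).\]
Thus a $(1+\eps)$-approximation decides satisfiability.

Given $\omega$ and $\eta$, use Proposition~\ref{prop:sparse} to obtain $2^{\eta N/4}$ formulas with at most $\Delta N$ clauses each. We have $q^b=2^{N/K}$ and $\binom{qb}{2b}\le q^{4b}$. So the size and the construction time of each instance are $2^{O(\omega\Delta N/K)}$, with an absolute constant in the exponent. Choose $K$ so that the construction time and the factor $n^{O(1)}$ are $O(2^{\eta N/4})$. Then choose $\ell\ge K$ with $2^\ell\ge24K\ell$ and $\alpha\log_2(2K^2)\le\eta\ell/4$, and pad $N$ to a multiple of $K\ell$. Now $f(k,\eps)$ is a constant, and
\[(1/\eps)^{\alpha m}=(2K^22^\ell)^{\alpha N/\ell}\le2^{(\alpha+\eta/4)N}.\]
The total time is $2^{(\alpha+3\eta/4)N}N^{O(1)}$.
\end{proof}

\subsection{Reductions that Delete Facilities}

The reduction of \cite{AISX} keeps $F$ fixed, as does ours. A reduction that is allowed to shrink $F$ could simply remove the decoys. Nevertheless, it cannot be subexponential in $m$.

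\begin{theorem}\label{thm:eth}
Consider algorithms that receive the whole instance $(X,F,k,m)$, and may call a $\beta$-approximation for \kmed on any $(X',F',k')$, where $X'$ is a multiset over $X$, $F'\subseteq F$ and $k'\le k$. Under randomized ETH, no such algorithm achieves ratio $\beta+\eps$, for all $\beta>1$ and $\eps>0$, in time $f(k,\beta,\eps)\,2^{o(m)}n^{O(1)}$.
\end{theorem}

Here, answering a call takes unit time, the exponent of $n$ is an absolute constant, and $o(m)$ refers to fixed $k,\beta,\eps$. The proof is in Appendix~\ref{app:eth}.

\section{Extensions}\label{sec:ext}

In this section, $z\ge1$ is fixed and $\cost(Z,C)=\sum_{p\in Z}\d(p,C)^z$. Constants may depend on $z$ and $\beta$.

\subsection{$k$-Means with Outliers}

\begin{theorem}\label{thm:z}
A $\beta$-approximation for $(k,z)$-\textsc{Clustering} with running time $T(n,k)$ on a class of spaces gives, by a deterministic reduction, a $(\beta+\eps)$-approximation with $m$ outliers on that class in time $O(1/\eps^z)^m\cdot T(n,k)\cdot n^{O(1)}$.
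\end{theorem}
\begin{proof}
We use the list of Section~\ref{sec:main} with $L=\Theta(\eps^{-z})$. The pointwise inequalities in Observation~\ref{obs:A} still hold, so its conclusion holds for some constant $\gamma$. Inequality \eqref{eq:rho} holds with $\rho^z=2\gamma\,\opt/t$, and $\cost(Z,A)\le2\gamma\,\opt$ in both cases of Lemma~\ref{lem:good}. In Lemma~\ref{lem:exchange}, define the loads using $r(p)^z$.

We track the $\ell_z$-norm of the vector of connection distances, which is initially $\opt^{1/z}$. The proof of Lemma~\ref{lem:good} performs each of the following steps at most once.
\begin{itemize}
\item It replaces $Y_0$ by $Y_0'$. Match $Y_0\setminus Y_0'$ with $Y_0'\setminus Y_0$ arbitrarily. A matched pair $(p,p')$ has $\d(a(p),C^*)\le\d(a(p'),C^*)$, and hence $\d(p,C^*)\le\d(p',C^*)+2\rho$. The norm grows by at most $2j^{1/z}\rho$.
\item It closes at most $j$ centers and discards some cells. The distance of each reconnected client $p$ grows by at most $2r(p)$. The norm grows by at most $2(8j\,\cost(Z,A)/t)^{1/z}$.
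\item It serves at most $j$ more clients within distance $\rho$. The norm grows by at most $j^{1/z}\rho$.
\end{itemize}
Since $j/t\le1/(8L)$, the final cost is $(1+O(L^{-1/z}))\opt$. This is at most $(1+\eps/\beta)\opt$ for a suitable $L$. The running time follows from \eqref{eq:size}, where we try all outlier sets instead if $\eps^{-z}\ge|X|$.
\end{proof}

\subsection{Matroid Median and Colorful $k$-Median}

Moving a center may violate a matroid constraint, and exchanging outliers may violate a fairness constraint. The next list requires neither operation. It also has base $O(\Lambda)$ for every $z$, at the price of a factor that depends on $k$. Its client scores are modeled on sensitivity sampling \cite{FL}.

\begin{theorem}\label{thm:subset}
Given $X,k,m,\eps$, one can deterministically compute a list $\cY$ of at most $\eps^{-2}\binom{k+m}{m}O(\Lambda)^m$ subsets of $X$, within this bound times $|X|^{O(1)}$ time, with the following property. For every $Y^*\subseteq X$ with $|Y^*|\le m$ and every set $C^*$ of at most $k$ centers, some $Y\in\cY$ satisfies
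\[Y\subseteq Y^*\qquad\text{and}\qquad\cost(X\setminus Y,C^*)\le(1+\eps)\,\cost(X\setminus Y^*,C^*).\]
\end{theorem}
\begin{proof}
Let $W=\cost(X\setminus Y^*,C^*)$. Define the cells and $r(p)$ with respect to $A_0$ in place of $A$. As in Observation~\ref{obs:A}, $\sum_{p\in X}r(p)^z\le\gamma W$ for a constant $\gamma$. Let $E_1$ be the set of centers that have more than half of their cell in $Y^*$. Let $E_2$ be the set of the other centers whose cell meets $Y^*$. Then $|X(E_1)|\le2m$ and $|E_1|+|E_2|\le m$. By the triangle inequality,
\[\sum_{a\in E_2}|X_a|\,\d(a,C^*)^z\le2\sum_{p\in X\setminus Y^*}\big(r(p)+\d(p,C^*)\big)^z\le\gamma'W,\qquad\gamma':=2^{z+1}(\gamma+1).\]
Rounding up, we find integers $\nu_a\ge0$ with $\sum_{a\in E_2}\nu_a\le2m$ and $|X_a|\,\d(a,C^*)^z\le\nu_a\gamma'W/m$.

We enumerate all triples $(E_1,E_2,\nu)$ with $|X(E_1)|\le 2m$, $|E_1|+|E_2|\le m$ and $\sum_a\nu_a\le2m$. There are $\binom{k+m}{m}2^{O(m)}$ of them. Given a triple, let $s(p)=\nu_a/|X_a|$ if $p\in X_a$ with $a\in E_2$, and $s(p)=0$ otherwise. Let $H_t$ consist of $X(E_1)$, the $t$ clients with largest $r$, and the $t$ clients with largest $s$, with ties broken consistently. For each admissible $(t,j)$, we add to $\cY$ all subsets of $H_t$ of size at most $m-j$. Since $|H_t|\le3t$, Lemma~\ref{lem:count} gives the claimed size when $L=\Theta(1/\eps)$.

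For the correct triple, take $t$ from Lemma~\ref{lem:cutoff}, and let $Y=Y^*\cap H_t\in\cY$. Each $p\in Y^*\setminus H_t$ has $a(p)\in E_2$, $r(p)^z\le\gamma W/t$ and $s(p)\le2m/t$. Hence
\[\d(p,C^*)^z\le2^z\big(r(p)^z+\d(a(p),C^*)^z\big)\le2^z(\gamma+2\gamma')W/t.\]
There are at most $t/(8L)$ such clients. Serving them costs $O(W/L)$, which is at most $\eps W$ for a suitable $L$.
\end{proof}

\begin{corollary}\label{cor:constraints}
Suppose that the centers must be independent in a matroid of rank $k$, that the clients are colored, and that each color has its own outlier budget, with total budget $m$. Then a $\beta$-approximation for the problem without outliers and colors gives a $(\beta+\eps)$-approximation with overhead $\binom{k+m}{m}O(\Lambda)^mn^{O(1)}$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:subset} with accuracy $\eps/\beta$, and call the algorithm on $X\setminus Y$ for every $Y\in\cY$ that respects the budgets. Every subset of the optimal outlier set respects them, and the optimal centers remain feasible. The factor $\eps^{-2}$ is absorbed as in Theorem~\ref{thm:main}.
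\end{proof}

The corollary covers \textsc{Matroid Median with Outliers}, \textsc{Colorful $k$-Median} with any number of colors, and \kmeans with outliers. Replacing $\d$ by the metric $\d^{1/z}$ transfers Theorem~\ref{thm:bb} to every $z$. Since $\binom{k+m}{m}\le2^{k+m}$, the overhead in Corollary~\ref{cor:constraints} matches that lower bound up to a factor of $2^{k+O(m)}n^{O(1)}$.

\section{Concluding Remarks}

We have shown that adding $m$ outliers to an arbitrary \kmed algorithm costs a factor of $\Theta(\Lambda)^m$ in the black-box model, up to polynomial factors. Two questions remain open. First, for \kmeans with $k\gg m$, our bounds on the base are $\Omega(\Lambda)$ and $O(1/\eps^2)$, and we do not know the right value. Second, for reductions that delete facilities, Theorem~\ref{thm:eth} excludes only subexponential overhead, and it does not cover reductions that also increase the number of centers.

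\appendix
\section{Proof of Theorem~\ref{thm:eth}}\label{app:eth}

We encode $3$-SAT by instances in which each facility covers a tiny fraction of the clients. With outliers, the overlap between facilities is measured against the covered clients only. Without outliers, it is measured against all clients, and this slack lets us answer every call quickly.

For integers $q\ge2$ and $\nu$, let $b=24q\nu$, and let $E:\{0,1\}^\nu\to\mathbb Z_q^b$ be a uniformly random map. Below, $q$ is fixed and $\nu\to\infty$. By the Chernoff bound, with probability at least $1-2\cdot4^\nu e^{-3\nu}$,
\begin{equation}\label{eq:agree}
|\{s:E(y)_s=E(y')_s+\sigma\}|\ge b/(2q)\qquad\text{for all }y\ne y'\text{ and }\sigma\in\{0,1\}.
\end{equation}
We also need a list-recovery property of random codes.

\begin{lemma}\label{lem:code}
For each $\xi\in(0,1)$, there is $\kappa(\xi)\in(0,1)$ such that for every $q$ there is an $r_0$ for which the following holds with probability $1-o(1)$. For every $v:[b]\times\mathbb Z_q\to[0,1]$ with sum at most $\kappa(\xi)q\nu$, fewer than $r_0$ words $y$ satisfy $\sum_sv(s,E(y)_s)>\xi\nu$.
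\end{lemma}
\begin{proof}
Round $v$ down to multiples of $1/M$, where $M=\lceil48q/\xi\rceil$. This lowers each sum by at most $\xi\nu/2$. Fix a rounded $v$ and $r_0$ distinct words. Their total is a sum of independent $[0,1]$-valued variables, and its mean is at most $r_0\kappa\nu$. By the Chernoff bound, it reaches $r_0\xi\nu/2$ with probability at most $(2e\kappa/\xi)^{r_0\xi\nu/2}$. This is at most $2^{-2r_0\nu}$ if $\kappa$ is small enough in terms of $\xi$. There are at most $2^{r_0\nu}(M+1)^{24q^2\nu}$ choices of the words and of $v$, so a large constant $r_0$ suffices.
\end{proof}

\paragraph{The instance.} Fix $k\ge2$, and define the constants
\[\xi=\frac1{k^2\log_2(k+1)},\quad\kappa=\kappa(\xi),\quad\xi'=\frac{\kappa}{2k^6},\quad q=\Big\lceil\frac1{\kappa(\xi')}\Big\rceil,\quad\eps=\frac1{2k^2q},\quad\beta=1+\eps.\]
Take a $3$-CNF with at most $\Delta N$ clauses. Split the clauses evenly into $\Phi_1,\dots,\Phi_k$, each with at most $\nu=3\lceil\Delta N/k\rceil$ variables. We may assume that each $\Phi_i$ is satisfiable. Draw $E$, and assume that it satisfies \eqref{eq:agree}, and Lemma~\ref{lem:code} for both $\xi$ and $\xi'$.

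For each pair $\{i,j\}\subseteq[k]$, create a \emph{block} of clients that is a copy of $[b]\times\mathbb Z_q$. A block, a word $y$ and a shift $\sigma\in\{0,1\}$ define the \emph{piece} $\{(s,E(y)_s+\sigma):s\in[b]\}$ of that block. For each $i$ and each satisfying assignment of $\Phi_i$, create a facility that has one piece in each block $\{i,j\}$ with $j\neq i$. The word of this piece is the restriction of the assignment to the variables shared with $\Phi_j$, padded with zeros. Its shift is $0$ if $i<j$, and $1$ otherwise. A facility \emph{covers} the clients in its pieces. It is at distance $1$ from them, and at distance $3$ from the other clients. All remaining distances are $2$. Finally, let $m=|X|-k(k-1)b$. Then $m=\Theta(N)$ and $n=O(2^\nu)$.

A satisfying assignment of the formula gives $k$ facilities that cover disjoint sets, so $\opt=k(k-1)b$. If the formula is unsatisfiable, then among any $k$ facilities, two come from the same $\Phi_i$ or disagree on a shared variable. By \eqref{eq:agree}, these two cover at least $b/(2q)$ common clients. Hence
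\[\opt\ge k(k-1)b+b/q>(\beta+\eps)\,k(k-1)b.\]
So a $(\beta+\eps)$-approximation decides satisfiability.

\paragraph{Answering a call.} Consider a call with weights $w$, facilities $F'$ and $k'\le k$. Normalize $w(X)=1$. A solution that covers weight $\mu$ costs $3-2\mu\ge1$. It therefore suffices to maximize the covered weight up to an additive $\eps/2$. We use color coding and random separation \cite{AYZ,CCC}.

Let $v(p)=\min\{1,\kappa q\nu\,w(p)\}$, and call $p$ \emph{heavy} if $v(p)=1$. Call a piece $P$ \emph{large} if $v(P)>\xi\nu$, and \emph{small} otherwise. Call two small pieces $P,P'$ \emph{neighbors} if $v(P\cap P')>\xi'\nu$. We apply Lemma~\ref{lem:code} in each block and for each shift, first to $v$, and then to the restriction of $v$ to a small piece, whose sum is at most $\nu\le\kappa(\xi')q\nu$. This gives a constant $r$ such that there are at most $r$ large pieces, and each small piece has at most $r$ neighbors.

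Order the pieces with the large ones first. The \emph{blockers} of a piece are the earlier pieces that are large or are its neighbors. Each piece has at most $2r$ blockers. One trial proceeds as follows.
\begin{enumerate}
\item Give each piece and each heavy client an independent uniform color from $\{0,\dots,k'\}$.
\item For each piece $P$ of nonzero color, obtain $P^\circ$ from $P$ by removing the clients of all its blockers of nonzero color. If $P$ is small, also remove the heavy clients whose color differs from that of $P$.
\item Let $R_i(f)$ be the union of $P^\circ$ over the pieces $P$ of $f$ that have color $i$. For each $i\in[k']$, open a facility $f_i\in F'$ that maximizes $w(R_i(f_i))$.
\end{enumerate}

Let $P$ and $P'$ have different nonzero colors. If one is a blocker of the other, then $P^\circ\cap P'^\circ=\emptyset$. Otherwise, both are small, they are not neighbors, and $P^\circ\cap P'^\circ$ has no heavy client. In either case, $w(P^\circ\cap P'^\circ)\le\xi'/(\kappa q)=\eps/k^4$. Summing over at most $k^4/2$ pairs of pieces, we see that the trial covers weight at least
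\begin{equation}\label{eq:trial}
\sum_{i=1}^{k'}w(R_i(f_i))-\eps/2.
\end{equation}

Let $f_1^*,\dots,f_{k'}^*$ be an optimal solution of the call, with repetitions allowed, and let $\mathcal P$ be the set of its at most $k^2$ pieces. Call the coloring \emph{good} if the following hold.
\begin{itemize}
\item The color of each $P\in\mathcal P$ is the least $i$ such that $P$ is a piece of $f_i^*$.
\item Each blocker of a piece of $\mathcal P$ that is not itself in $\mathcal P$ has color $0$.
\item Each heavy client in a small piece of $\mathcal P$ has the color of the earliest piece of $\mathcal P$ that contains it.
\end{itemize}
This prescribes at most $k^2(1+2r+\xi\nu)$ colors. By the choice of $\xi$, the coloring is good with probability $\Omega(2^{-\nu})$. Under a good coloring, each client covered by the optimum lies in $P^\circ$, where $P$ is the earliest piece of $\mathcal P$ that contains it. So $\sum_iw(R_i(f_i^*))$ is at least the optimal covered weight. By \eqref{eq:trial} and the choice of the $f_i$, the trial is within $\eps/2$ of the optimum. The best of $4^\nu$ trials is thus a $\beta$-approximation, except with probability $\exp(-\Omega(2^\nu))$.

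\paragraph{Conclusion.} Run the supposed algorithm on the instance, and answer its calls in this way. With probability $1-o(1)$, the map $E$ has the assumed properties and all answers are valid. Since $k,\beta,\eps$ are constants and $m=\Theta(N)$, the total time is $2^{O(\nu)+o(N)}=2^{O(\Delta N/k)}$, with an absolute constant in the exponent. Given $\eta>0$, take $\Delta$ from Proposition~\ref{prop:sparse}, and then choose $k$ large. This solves $3$-SAT with bounded error in time $O(2^{2\eta N})$, contradicting randomized ETH. \qed

\end{document}
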